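\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\SL}{SL}

\title[Homotopy types via the non-abelian tensor product]{Homotopy types via the non-abelian tensor product and a polycyclic Kan--Thurston theorem}
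\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Non-abelian tensor product, crossed square, Kan--Thurston theorem, virtually polycyclic group, infra-solvmanifold, polynomial functor}
\subjclass[2020]{20J05, 55P20, 18G45, 20F19}

\begin{document}

\begin{abstract}
We prove that every simply connected finite complex has, through any given degree, the integral homology of a torsion-free virtually polycyclic group, and thus of a closed infra-solvmanifold. A version with local coefficients shows that every homotopy $3$-type with virtually polycyclic homotopy groups is modelled by the \emph{non-abelian tensor product} of two normal subgroups of such a group.
\end{abstract}

\maketitle

\section{Introduction}
This article determines which homotopy types can be written as a \emph{non-abelian tensor product}, and shows that the answer persists under a strong finiteness condition on the groups involved.

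Crossed squares of groups model all connected homotopy $3$-types~\cite{Lod82}. The simplest ones to write down come from two normal subgroups $M$, $N\lhd L$:
\begin{equation}\label{Eq:Tensor}
\vcenter{\xymatrix{M\otimes N \ar[r] \ar[d] & M \ar[d]\\ N \ar[r] & L.}}
\end{equation}
Brown and Loday~\cite{BL87} proved that this square is initial among the crossed squares over $M$ and $N$. Di~Micco and Van~der Linden~\cite{dMVdL20} take that property as the definition of the tensor product in a semi-abelian category. They then use it to describe crossed squares with top left corner $P$ for which the comparison map $h\colon M\otimes N\to P$ is a regular epimorphism, and they point out that many crossed squares fail this condition. So how special are tensor products?

Ellis~\cite{Ell87} and Moravec~\cite{Mor07} found restrictions: tensor products of finite groups are finite, and those of polycyclic groups are polycyclic. Likewise, if $L$ is virtually polycyclic, then so are the homotopy groups of~\eqref{Eq:Tensor}. We prove that there is no further restriction on the homotopy type.

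Say that a connected space is \emph{of polycyclic type} when its fundamental group is virtually polycyclic and its higher homotopy groups are finitely generated. Every simply connected finite complex is an example.

\begin{theorem}\label{Thm:Tensor}
For a connected homotopy $3$-type $X$, the following conditions are equivalent:
\begin{enumerate}
\item $X$ is of polycyclic type;
\item $X$ is the homotopy type of the crossed square~\eqref{Eq:Tensor}, for two normal subgroups $M$ and $N$ of a torsion-free virtually polycyclic group $L$.
\end{enumerate}
\end{theorem}

This follows from our main result, which holds in every degree. A map is \emph{$r$-acyclic} when its homotopy fibre $F$ is connected and $H_i(F;\Z)=0$ for $1\leq i\leq r$. A space is \emph{truncated} when only finitely many of its homotopy groups are non-trivial.

\begin{theorem}\label{Thm:KT}
Let $X$ be a truncated space of polycyclic type, and let $r\geq 1$. There exist a torsion-free virtually polycyclic group $\Gamma$ and an $r$-acyclic map $B\Gamma\to X$.
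\end{theorem}

Such a $B\Gamma$ is homotopy equivalent to a closed infra-solvmanifold~\cite[Corollary~1.6]{Bau04}. Hence, through any given degree, these manifolds realise the integral homology, the cup products and the Steenrod operations of every simply connected finite complex (Corollary~\ref{Cor:Manifold}).

Theorem~\ref{Thm:KT} is a form of the theorem of Kan and Thurston~\cite{KT76}, by which every connected space receives an acyclic map from an aspherical one. For a finite complex, the group can be chosen to have a finite classifying space~\cite{BDH80}, to be a duality group~\cite{Hau86}, or to be the fundamental group of a non-positively curved cube complex~\cite{Lea13}. Those refinements rest on gluing aspherical spaces, which typically creates free subgroups. Virtually polycyclic groups have no non-abelian free subgroups, and we build ours by extensions alone. The price is the bound $r$, which cannot be removed (Remark~\ref{Rem:Sharp}). For flat manifolds, Szczepa\'nski~\cite{Szc83} constructed examples with the rational homology of a sphere.

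The proof has four steps.
\begin{enumerate}
\item We construct a perfect group $A$ acting on a lattice $V$, so that $V$ has a non-zero fixed vector while its low tensor powers have no coinvariants.
\item For an external tensor product $V_S$ of many copies of $V$, we show that fibrations with fibre $K(R\otimes V_S,n)$ do not change the homology in low degrees.
\item Since $V_S$ has a fixed vector, every module embeds in one of the form $R\otimes V_S$. We use this to trade a homotopy group in degree $n$ for one in degree $n-1$, until the space is aspherical.
\item These operations add the homology of the acting group to that of the space. We remove it by taking many copies of that group, and letting the copies kill each other's homology.
\end{enumerate}
Step~(3) is modelled on Berrick's use of acyclic groups with a prescribed centre~\cite{Ber87}. Step~(2) is in the spirit of Betley's vanishing theorems for general linear groups with polynomial coefficients~\cite{Bet89}. In Step~(4), homology groups are killed by fibrations as in Dror's acyclic tower~\cite{Dro72}; the difficulty is to remain among aspherical spaces.

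Section~\ref{Sec:Prelim} collects what we need on acyclic maps and on polycyclic groups. The lattice $V$ is constructed in Section~\ref{Sec:Lattice}, and the towers built from it are studied in Section~\ref{Sec:Towers}. Theorem~\ref{Thm:KT} is proved in Section~\ref{Sec:KT}, and Theorem~\ref{Thm:Tensor} in Section~\ref{Sec:Squares}. Section~\ref{Sec:Examples} contains examples and explains the limits of the results.

\section{Acyclic maps and virtually polycyclic groups}\label{Sec:Prelim}
Spaces have the homotopy type of a CW~complex. Fibres, pullbacks and pushouts of spaces are taken in the homotopy sense, and homology is integral unless coefficients are shown.

\subsection{Acyclic maps}
An $r$-acyclic map is surjective on fundamental groups. By the Serre spectral sequence, it induces isomorphisms on homology in degrees $\leq r$, for every local coefficient system on its codomain. Clearly $r$-acyclic maps are stable under pullback. It follows that they are closed under composition.

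We shall test integral homology on fields:
\begin{quote}
if a map induces isomorphisms on $H_i(-;k)$ for all $i\leq r+2$ and all prime fields $k$, then it induces isomorphisms on $H_i(-;\Z)$ for all $i\leq r$.
\end{quote}
Indeed, by the universal coefficient theorem, the reduced integral homology groups of its mapping cone are both torsion and torsion-free in degrees $\leq r+1$.

For a $G$-module $W$ and $n\geq 1$, a class $c\in H^{n+1}(G,W)$ classifies a fibration
\[
K(W,n)\to Y(c)\to BG.
\]
For $n=1$, the space $Y(c)$ is the classifying space of the extension of $G$ by $W$ with class $c$. For $n\geq 2$, every fibration over $BG$ with fibre a $K(W,n)$ is of this form.

\subsection{Virtually polycyclic groups}
We use the following classical facts; see~\cite{Seg83,Pas77}. Virtually polycyclic groups are closed under subgroups, quotients and extensions, and they are virtually torsion-free. By theorems of Mal'cev, they have a subgroup of finite index with nilpotent derived subgroup, and every soluble complex linear group is virtually triangularisable. By a theorem of P.~Hall~\cite[Theorem~10.2.7]{Pas77}, a ring is Noetherian if it is generated by a Noetherian subring and a virtually polycyclic group of units normalising that subring. In particular $\Z G$ is Noetherian when $G$ is virtually polycyclic. Hence each $H_i(G)$ is finitely generated, and $H^i(G,-)$ preserves directed colimits.

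We call a module \emph{small} when it is finitely generated as an abelian group. A \emph{lattice} is a small module which is torsion-free. The next proof uses the Artin--Rees method of Roseblade~\cite{Ros76}.

\begin{lemma}\label{Lem:Efface}
Let $G$ be virtually polycyclic, $W$ a small $G$-module and $c\in H^n(G,W)$ with $n\geq 1$. Then $W$ embeds in a small $G$-module $R$ so that $c$ becomes zero in $H^n(G,R)$.
\end{lemma}
\begin{proof}
By coinduction and Shapiro's lemma, we may replace $G$ by a subgroup of finite index. So we may assume that $F=[G,G]$ is nilpotent, that $G$ acts trivially on the torsion subgroup of $W$, and that $G$ is triangularisable on $W\otimes\mathbb{C}$. Then $F$ acts nilpotently on $W$.

The class $c$ dies in the injective hull of $W$. Hence it dies in an essential extension $R$ of $W$ which is finitely generated over $\Z G$. It suffices to prove that any such $R$ is small. We first show the following.
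\begin{quote}
Let $C\lhd G$ be abelian, and let $J$ be an ideal of $\Z C$ which is stable under conjugation by $G$. If a power of $J$ annihilates $W$, then a power of $J$ annihilates $R$.
\end{quote}
The Rees ring $\bigoplus_j J^j\Z G$ is generated by the commutative Noetherian ring $\bigoplus_j J^j$ and by $G$, so it is Noetherian. Thus the submodule $\bigoplus_j(J^jR\cap W)$ of $\bigoplus_jJ^jR$ is finitely generated. This gives a $j_0$ with $J^{j+j_0}R\cap W\subseteq J^jW$ for all $j$. The right hand side vanishes for large $j$. Since $J^{j+j_0}R$ is a $G$-submodule and $R$ is essential over $W$, the claim follows.

Now use induction on the nilpotency class of $F$. If $F=1$, take $C=G$ and let $J$ be the annihilator of $W$. The ring $\Z G/J$ is small and the ideal $J$ is finitely generated, so each $\Z G/J^j$ is small. Hence $R$ is small.

If $F\neq 1$, let $C$ be the centre of $F$ and $J$ the augmentation ideal of $\Z C$. Put $R_j=\{x\in R\mid J^jx=0\}$, so that $R=R_j$ for large $j$. The $G/C$-module $R_1=R^C$ is a finitely generated essential extension of $W^C$, and is small by induction. If $c_1,\dots,c_s$ generate $C$, then $x\mapsto((c_i-1)x)_i$ is an additive map $R_{j+1}\to R_j^s$ with kernel $R_1$. So every $R_j$ is small.
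\end{proof}

\begin{lemma}\label{Lem:Cover}
Every virtually polycyclic group $G$ has a torsion-free extension by a $G$-lattice. If $G$ is perfect, then it is a quotient of a perfect torsion-free virtually polycyclic group.
\end{lemma}
\begin{proof}
Choose a finite quotient $Q$ of $G$ with torsion-free kernel, and write $Q=F/K$ with $F$ free of finite rank. It is classical that $F/[K,K]$ is torsion-free: if $x\in F$ has finite order modulo $[K,K]$, then it lies in the derived subgroup of the free group $\langle x,K\rangle$, hence in $K$, hence in $[K,K]$. Therefore $E=G\times_Q F/[K,K]$ is torsion-free. It is an extension of $G$ by the lattice $\Lambda=K/[K,K]$.

If $G$ is perfect, then $E=\Lambda E''$. So $E/E''$ is abelian, and $E'=E''$ is a perfect group which maps onto $G$.
\end{proof}

\section{A lattice without polynomial invariants}\label{Sec:Lattice}
We write $W_G=H_0(G,W)$ for the coinvariants of a $G$-module $W$. Tensor powers are taken over $\Z$ and carry the diagonal action.

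\begin{proposition}\label{Prop:Lattice}
For every $d\geq 1$ there are a perfect torsion-free virtually polycyclic group $A$, an $A$-lattice $V$, and an $A$-fixed vector $e\in V$ belonging to a $\Z$-basis of $V$, such that
\[
(V^{\otimes j})_A=0\qquad\text{for $1\leq j\leq d$.}
\]
\end{proposition}
\begin{proof}
\emph{One prime.} Put $n=d+1$. For a prime $p$, let $\alpha$ generate the group of elements of norm $1$ in $\F_{p^n}$ over $\F_p$. It has order $\rho=1+p+\dots+p^{n-1}$. Multiplication by $\alpha$ is an element of $\SL_n(\F_p)$, which we lift to $g_p\in\SL_n(\Z)$. Let $U_p=\Z^n$ with this action of $\langle g_p\rangle$.

Modulo $p$, the eigenvalues of $g_p$ on $U_p^{\otimes j}$ are the elements $\alpha^{p^{a_1}+\dots+p^{a_j}}$ with $0\leq a_i<n$. In the exponent, repeatedly replace $p$ equal terms $p^a$ by $p^{a+1}$, and $p^n$ by $1$. This does not change the exponent modulo $p^n-1$, and it ends with an integer between $1$ and $p^n-1$ whose digit sum in base $p$ is at most $j$. The multiples of $\rho$ in that interval have digit sum at least $n$. So for $1\leq j\leq d$ no eigenvalue equals $1$, and the coinvariants of $U_p^{\otimes j}$ form a finite group of order prime to $p$. The coinvariants of the dual lattice $U_p^*$ have the same order as those of $U_p$, namely $|\det(g_p-1)|$.

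\emph{All primes.} Let $\mathcal{P}$ consist of $2$ and the primes dividing the order of one of the groups $(U_2^{\otimes j})_{\langle g_2\rangle}$ with $1\leq j\leq d$. Let $T_0=\Z^{\mathcal{P}}$ act on $U_0=\bigotimes_{p\in\mathcal{P}}U_p$, the $p$-th generator acting by $g_p$ on the $p$-th factor. Coinvariants of an external tensor product are the tensor product of the coinvariants. Hence
\[
(U_0^{\otimes j})_{T_0}=0\quad\text{for $1\leq j\leq d$},\qquad\qquad (U_0^*)_{T_0}=0.
\]

\emph{A perfect group.} Choose $m\geq\max(5,d+1)$. Let $T$ be the kernel of the sum map $T_0^m\to T_0$, and let $Q=T\rtimes\Alt_m$ act on $U=U_0^m$. For $t\in T_0$, write $t_{ab}\in T$ for the element with $t$ in position $a$, with $-t$ in position $b$, and zero elsewhere. These elements generate $T$. In the $\Alt_m$-coinvariants of $T$, the class of $t_{ab}$ is independent of $a$ and $b$. It is zero because $t_{12}+t_{23}=t_{13}$. So $Q$ is perfect.

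As a $T$-module, $U^{\otimes j}$ is a direct sum of copies of $U_0^{\otimes j}$, indexed by sequences $(a_1,\dots,a_j)$. If $j\leq d$, some index $b$ does not occur in the sequence. The subgroup of elements $t_{a_1b}$ is a copy of $T_0$, which acts on the corresponding summand as on a sum of copies of $U_0^{\otimes s}$, where $s\geq1$ is the number of occurrences of $a_1$. Hence $(U^{\otimes j})_Q=0$ for $1\leq j\leq d$. In the same way, $(U^*)_Q=0$.

\emph{A fixed vector.} The group $A_1=U^*\rtimes Q$ is therefore perfect. It acts on $V=\Z e\oplus U$, where $e$ is fixed and $\lambda\in U^*$ sends $u\in U$ to $u+\lambda(u)e$. Let $1\leq j\leq d$. As a $Q$-module, $V^{\otimes j}$ is the direct sum of $\Z e^{\otimes j}$ and copies of $U^{\otimes i}$ with $1\leq i\leq j$. The latter vanish in the coinvariants. Choose $u$ and $\lambda$ with $\lambda(u)=1$. In $(V^{\otimes j})_{A_1}$ we then have
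\[
0=[u^{\otimes j}]=[(u+e)^{\otimes j}]=[e^{\otimes j}].
\]
So these coinvariants vanish. Finally, let $A$ be a perfect torsion-free virtually polycyclic group mapping onto $A_1$, as given by Lemma~\ref{Lem:Cover}.
\end{proof}

\subsection{Polynomial functors}\label{Sub:Poly}
Let $\Phi$ be a functor from finitely generated free abelian groups to modules. It is \emph{reduced} when $\Phi(0)=0$. It has \emph{degree $\leq d$} when all $(d+1)$-fold differences of the maps $\Hom(U,U')\to\Hom(\Phi U,\Phi U')$ vanish; equivalently, when its $(d+1)$-st cross-effect vanishes~\cite{EM54}. Degrees are subadditive under tensor products, and composition with an additive functor does not raise them.

For a field $k$, an abelian group $R$ and $n$, $q\geq 1$, the functor
\[
U\mapsto H_q(K(R\otimes U,n);k)
\]
is reduced and has degree $\leq q$. Indeed, by the K\"unneth formula its $(q+1)$-st cross-effect is the part of degree $q$ in a tensor product of $q+1$ graded vector spaces, each concentrated in positive degrees.

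In the next two lemmas, $A$ and $V$ are as in Proposition~\ref{Prop:Lattice}.

\begin{lemma}\label{Lem:H0}
If $\Phi$ is reduced and has degree $\leq d$, then $\Phi(V)_A=0$.
\end{lemma}
\begin{proof}
For $x\in\Phi(V)$, consider $f\colon\End(V)\to\Phi(V)_A\colon u\mapsto[\Phi(u)x]$. This is a polynomial map of degree $\leq d$, and $f(au)=f(u)$ for $a\in A$. If its degree were exactly $j\geq1$, then its $j$-fold difference would be a non-zero $A$-invariant multi-additive map on $\End(V)^j$. This is impossible: under left multiplication $\End(V)$ is a sum of copies of $V$, and $(V^{\otimes j})_A=0$. So $f$ is constant, and $[x]=f(1)=f(0)=0$.
\end{proof}

Lemma~\ref{Lem:H0} only concerns coinvariants, so it applies to every group which maps onto $A$. Taking products turns it into a statement on higher homology.

\begin{lemma}\label{Lem:Amplify}
Let $C$ be a finite set. Let $Z'$ and $Z_j$, for $j\in C$, be connected spaces, with surjections $\pi_1Z_j\to A$. Let $\Phi$ be a functor from $C$-tuples of finitely generated free abelian groups to $\pi_1Z'$-modules, which in each variable is reduced and of degree $\leq d$. Then
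\[
H_a\Bigl(Z'\times\prod_{j\in C}Z_j;\ \Phi(V,\dots,V)\Bigr)=0\qquad\text{for $a<|C|$,}
\]
where $\pi_1Z_j$ acts through the $j$-th variable.
\end{lemma}
\begin{proof}
There is nothing to prove if $C$ is empty. Otherwise choose $i\in C$, and put
\[
\Psi_b(U)=H_b\Bigl(Z'\times\prod_{j\neq i}Z_j;\ \Phi(U,V,\dots,V)\Bigr),
\]
with $U$ in position $i$. Each $\Psi_b$ is reduced of degree $\leq d$. By induction, $\Psi_b=0$ for $b<|C|-1$. The Serre spectral sequence of the projection to $Z_i$ has $E^2_{a,b}=H_a(Z_i;\Psi_b(V))$. In total degree $<|C|$ the only remaining term is $\Psi_{|C|-1}(V)_A$, which vanishes by Lemma~\ref{Lem:H0}.
\end{proof}

\section{Layered towers}\label{Sec:Towers}
In this section and the next we fix $r\geq1$, put $d=r+2$, and take $A$, $V$ and $e$ from Proposition~\ref{Prop:Lattice}. We define increasing sequences of integers by
\[
\delta_t=1+s_1+\dots+s_{t-1},\qquad\qquad s_t=d(\delta_t+1)\qquad\qquad(t\geq1).
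\]

Let $Z=\prod_{j\in I}Z_j$ be a finite product of connected spaces, each equipped with a surjection $\pi_1Z_j\to A$. For $S\subseteq I$, write $V_S=\bigotimes_{j\in S}V$. This is a $\pi_1Z$-module, on which $\pi_1Z_j$ acts through the $j$-th factor if $j\in S$, and trivially otherwise. The vector $e_S=\bigotimes_{j\in S}e$ is fixed, and belongs to a $\Z$-basis of $V_S$.

\begin{definition}
A \emph{layer of level $t$} is a $\pi_1Z$-module $R\otimes V_S$ with $|S|=s_t$, together with a set $D\subseteq I\setminus S$ of at most $\delta_t$ elements, such that $\pi_1Z_j$ acts trivially on $R$ for all $j\notin D$.

A \emph{layered tower} over $Z$ is a sequence of fibrations $Y_l\to\dots\to Y_1\to Y_0=Z$ in which the fibre of $Y_i\to Y_{i-1}$ is a $K(M_i,n_i)$. Here $n_i\geq1$, each $M_i$ is a layer, and the monodromy action of $\pi_1Y_{i-1}$ on $M_i$ is the given action of $\pi_1Z$.
\end{definition}

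Neither the number of layers nor the order of their levels is restricted, and different layers may use the same factors of $Z$. This will matter in Proposition~\ref{Prop:Acyclic}.

\begin{proposition}\label{Prop:Tower}
For a layered tower, $Y_l\to Z$ induces isomorphisms on integral homology in degrees $\leq r$.
\end{proposition}
\begin{proof}
Fix a prime field $k$. For a sequence $\mathbf{q}=(q_1,\dots,q_l)$ of non-negative integers, put $|\mathbf{q}|=\sum_iq_i$, and consider the $\pi_1Z$-module
\[
\mathcal{L}_{\mathbf{q}}=\bigotimes_{i=1}^{l}H_{q_i}(K(M_i,n_i);k),
\]
the tensor product being taken over $k$. We claim that
\begin{equation}\label{Eq:Vanish}
H_a(Z;\mathcal{L}_{\mathbf{q}})=0\qquad\text{if $\mathbf{q}\neq0$ and $a+|\mathbf{q}|\leq d$.}
\end{equation}
Write $M_i=R_i\otimes V_{S_i}$, with associated set $D_i$. At most $d$ indices $i$ have $q_i>0$. Among them choose $i_0$ whose layer has the highest level, say $t$, and put
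\[
C=S_{i_0}\setminus\bigcup_{q_i>0}D_i.
\]
Then $|C|\geq s_t-d\delta_t=d$. For $j\in C$, the group $\pi_1Z_j$ acts on $\mathcal{L}_{\mathbf{q}}$ only through the $j$-th copies of $V$ in the modules $V_{S_i}$. Replace those copies by a variable $U_j$. By~\ref{Sub:Poly}, the resulting functor has degree $\leq|\mathbf{q}|\leq d$ in each $U_j$. It is reduced in each $U_j$, because of the factor with index $i_0$. Since $a<d\leq |C|$, Lemma~\ref{Lem:Amplify} gives~\eqref{Eq:Vanish}.

Next we prove, by induction on $i$, that
\[
H_a(Y_i;\mathcal{L}_{\mathbf{q}})\to H_a(Z;\mathcal{L}_{\mathbf{q}})
\]
is an isomorphism whenever $q_1=\dots=q_i=0$ and $a+|\mathbf{q}|\leq d$. For $i=0$ this is clear. For $i>0$, the Serre spectral sequence of $Y_i\to Y_{i-1}$ with coefficients in $\mathcal{L}_{\mathbf{q}}$ has
\[
E^2_{a,b}=H_a(Y_{i-1};\mathcal{L}_{\mathbf{q}'}),
\]
where $\mathbf{q}'$ is $\mathbf{q}$ with its $i$-th entry replaced by $b$. If $b>0$ and $a+b+|\mathbf{q}|\leq d$, this term vanishes by the induction hypothesis and~\eqref{Eq:Vanish}. So the edge map is an isomorphism in the required degrees, which completes the induction.

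Taking $i=l$ and $\mathbf{q}=0$, we find that $Y_l\to Z$ is an isomorphism on $H_a(-;k)$ for all $a\leq d=r+2$. Since $k$ was arbitrary, the result follows.
\end{proof}

We now use layers to make a space with two homotopy groups aspherical.

\begin{construction}\label{Con:Descent}
Let $G$ and $\Theta$ be virtually polycyclic groups, and let $\Theta\to A$ be a surjection. Let $W$ be a small $G$-module and $c\in H^{n+1}(G,W)$, with $n\geq1$. Let $I$ be a finite set containing disjoint subsets $S_1,\dots,S_{n-1}$ with $|S_t|=s_t$. Put
\[
G_t=G\times\Theta^{S_1\cup\dots\cup S_t}.
\]
We construct an extension $\Gamma$ of $G\times\Theta^I$ by a small module, and a tower
\begin{equation}\label{Eq:Descent}
B\Gamma=Y_{n-1}\to\dots\to Y_1\to Y_0=Y(c)\times B\Theta^I
\end{equation}
over $B(G\times\Theta^I)$. The fibre of $Y_t\to Y_{t-1}$ will be $K(R_t\otimes V_{S_t},n-t)$, where $R_t$ is a small $G_{t-1}$-module, and the monodromy will be the action of $G_t$ on $R_t\otimes V_{S_t}$.

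Start with $W_0=W$ and $c_0=c$. Suppose that we have a small $G_{t-1}$-module $W_{t-1}$ and a class $c_{t-1}\in H^{j+1}(G_{t-1},W_{t-1})$, where $j=n-t+1\geq2$. By Lemma~\ref{Lem:Efface}, $c_{t-1}$ dies in a small module $R_t\supseteq W_{t-1}$. The map $w\mapsto w\otimes e_{S_t}$ gives a short exact sequence of small $G_t$-modules
\[
0\to W_{t-1}\to R_t\otimes V_{S_t}\to W_t\to0.
\]
The inflation of $c_{t-1}$ to $G_t$ dies in the middle term. So it is the image of a class $c_t\in H^j(G_t,W_t)$ under the connecting map. Let $Y_t$ be the pullback of $Y(c_t)$ to $B(G\times\Theta^I)$.

Over this base, the exact sequence gives a fibre sequence of bundles of Eilenberg--Mac\,Lane spaces
\[
K(R_t\otimes V_{S_t},j)\to K(W_t,j)\to K(W_{t-1},j+1).
\]
The class $c_t$ is a section of the middle bundle, and $Y_t$ is the fibrewise space of paths from this section to the zero section. The second map carries $c_t$ to $c_{t-1}$, so it induces a map $Y_t\to Y_{t-1}$. This map is a principal fibration under the bundle of groups $K(R_t\otimes V_{S_t},j-1)$, which gives the stated fibre and monodromy.

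The last class $c_{n-1}$ has degree $2$. Hence $Y_{n-1}$ is the classifying space of an extension $\Gamma$ of $G\times\Theta^I$ by $W_{n-1}$.
\end{construction}

\section{The polycyclic Kan--Thurston theorem}\label{Sec:KT}
We first need a group $\Theta$ which contributes no homology of its own.

\begin{proposition}\label{Prop:Acyclic}
There is a virtually polycyclic group $\Theta$ which maps onto $A$ and has $H_i(\Theta)=0$ for $1\leq i\leq r$.
\end{proposition}
\begin{proof}
The group $A$ itself has $H_1(A)=0$. Let $2\leq n\leq r$, and suppose that $\Theta$ is virtually polycyclic, maps onto $A$, and has $H_i(\Theta)=0$ for $1\leq i<n$. We construct such a group whose homology also vanishes in degree $n$.

Let $W=H_n(\Theta)$, with trivial action, and let $c\in H^n(\Theta,W)=\Hom(W,W)$ be the identity. Then $Y=Y(c)$ is the fibre of a map $B\Theta\to K(W,n)$. This map is an isomorphism on homology in degrees $\leq n$, and $H_{n+1}(K(W,n))=0$. So its relative homology vanishes in degrees $\leq n+1$. Since $K(W,n)$ is simply connected, the Serre spectral sequence identifies the first non-zero reduced homology group $H_i(Y)$ with the relative group in degree $i+1$. Therefore
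\[
H_i(Y)=0\qquad\text{for $1\leq i\leq n$.}
\]
The fibre of $Y\to B\Theta$ is $K(W,n-1)$. In particular, $\pi_1Y$ maps onto $\Theta$, and hence onto $A$.

Choose a finite set $I$ with more than $s_1+\dots+s_{n-2}$ elements. For each $i\in I$, choose disjoint subsets $S_{i,1},\dots,S_{i,n-2}$ of $I\setminus\{i\}$ with $|S_{i,t}|=s_t$. Apply Construction~\ref{Con:Descent} to $c$, with $G$ the $i$-th factor of $\Theta^I$ and with index set $I\setminus\{i\}$. We obtain an extension $\Gamma_i$ of $\Theta^I$ by a small module, and a tower
\[
B\Gamma_i\to\dots\to Y\times B\Theta^{I\setminus\{i\}}
\]
over $B\Theta^I$.

Now form the fibre product over $B\Theta^I$ of all these towers. At the bottom we find $Y^I$. At the top we find $B\Gamma$, where $\Gamma$ is the fibre product of the surjections $\Gamma_i\to\Theta^I$. This group is virtually polycyclic and maps onto $A$. By going up one step in one tower at a time, we factor $B\Gamma\to Y^I$ into fibrations with fibres
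\[
K(R_{i,t}\otimes V_{S_{i,t}},\,n-1-t).
\]
The module $R_{i,t}$ is acted on only by the factors with index in
\[
D_{i,t}=\{i\}\cup S_{i,1}\cup\dots\cup S_{i,t-1},
\]
a set of $\delta_t$ elements which is disjoint from $S_{i,t}$. So this is a layered tower over $Y^I$. By Proposition~\ref{Prop:Tower} and the K\"unneth formula, $H_i(\Gamma)\cong H_i(Y^I)=0$ for $1\leq i\leq n$.
\end{proof}

We fix such a group $\Theta$. By Proposition~\ref{Prop:Tower}, the top of any layered tower over $B\Theta^I$ has vanishing reduced homology in degrees $\leq r$.

\begin{proposition}\label{Prop:TwoStage}
Let $G$ be virtually polycyclic, $W$ a small $G$-module, and $c\in H^{n+1}(G,W)$ with $n\geq1$. There exist a virtually polycyclic group $\Gamma$ and an $r$-acyclic map $B\Gamma\to Y(c)$.
\end{proposition}
\begin{proof}
Compose~\eqref{Eq:Descent} with the projection to $Y(c)$. The fibre of the composite is obtained by pulling back the tower to $\{*\}\times B\Theta^I$. This gives a layered tower over $B\Theta^I$, whose $t$-th layer has $D=S_1\cup\dots\cup S_{t-1}$.
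\end{proof}

The same device removes torsion. Here we use that $A$ is torsion-free.

\begin{proposition}\label{Prop:Torsion}
For every virtually polycyclic group $G$, there exist a torsion-free virtually polycyclic group $\Gamma$ and an $r$-acyclic map $B\Gamma\to BG$.
\end{proposition}
\begin{proof}
Let $I=\{1,\dots,s_1+1\}$. Put $G^{(0)}=G$, and $G^{(i)}=\Theta$ for $i\in I$. For each $i\in\{0\}\cup I$, Lemma~\ref{Lem:Cover} gives a $G^{(i)}$-lattice $\Lambda_i$ and a class $\chi_i\in H^2(G^{(i)},\Lambda_i)$ whose extension is torsion-free. Choose $S_i\subseteq I\setminus\{i\}$ with $s_1$ elements. Let $\Gamma$ be the extension
\[
0\to\bigoplus_{i\in\{0\}\cup I}\Lambda_i\otimes V_{S_i}\to\Gamma\to G\times\Theta^I\to1
\]
whose class has components $\chi_i\otimes e_{S_i}$. The fibre of $B\Gamma\to BG$ is the top of a layered tower over $B\Theta^I$, with all layers of level $1$. So this map is $r$-acyclic.

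Suppose that $\gamma\in\Gamma$ is non-trivial and of finite order. Since the kernel of the extension is torsion-free, $\langle\gamma\rangle$ maps isomorphically to a subgroup $C$ of $G\times\Theta^I$. Thus each class $\chi_i\otimes e_{S_i}$ restricts to zero on $C$. As $A$ is torsion-free, $C$ acts trivially on every $V_{S_i}$. Hence $\Lambda_i\otimes e_{S_i}$ is a direct summand of the $C$-module $\Lambda_i\otimes V_{S_i}$, and $\chi_i$ itself pulls back to zero on $C$. This means that the projection $C\to G^{(i)}$ lifts to a torsion-free group, so it is trivial. That holds for every $i$, which contradicts $C\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:KT}]
Write $P_nX$ for the $n$-th Postnikov section of $X$. We show by induction on $n$ that $P_nX$ receives an $r$-acyclic map from the classifying space of a virtually polycyclic group. For $n=1$, take the identity of $B\pi_1X$.

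Given such a map $BG\to P_{n-1}X$, form the pullback
\[
\xymatrix{Y \ar[r] \ar[d] & P_nX \ar[d]\\ BG \ar[r] & P_{n-1}X.}
\]
The top map is $r$-acyclic. The left map has fibre $K(\pi_nX,n)$, and $\pi_nX$ is a small $G$-module. By Proposition~\ref{Prop:TwoStage} there is an $r$-acyclic map $B\Gamma\to Y$ with $\Gamma$ virtually polycyclic, and the composite $B\Gamma\to P_nX$ is $r$-acyclic.

Since $X$ is truncated, $X\simeq P_nX$ for some $n$. Proposition~\ref{Prop:Torsion} then makes the group torsion-free.
\end{proof}

\section{Crossed squares as non-abelian tensor products}\label{Sec:Squares}
For normal subgroups $M$, $N\lhd L$, let $X(L;M,N)$ be the homotopy pushout of
\[
B(L/M)\longleftarrow BL\longrightarrow B(L/N).
\]
The link with tensor products is the following consequence of the van Kampen theorem of Brown and Loday.

\begin{theorem}[{\cite[Section~3]{BL87}, \cite[Example~3.4]{Bro92}}]\label{Thm:BL}
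The homotopy $3$-type of $X(L;M,N)$ is modelled by the crossed square~\eqref{Eq:Tensor}. Its first three homotopy groups are
\[
L/MN,\qquad (M\cap N)/[M,N],\qquad \ker(M\otimes N\to L).
\]
\end{theorem}

We show that these pushouts realise every space of polycyclic type, through any degree.

\begin{theorem}\label{Thm:Pushout}
Let $X$ be a truncated space of polycyclic type, and let $r\geq1$. There exist a torsion-free virtually polycyclic group $L$, normal subgroups $M$, $N\lhd L$, and a map
\[
X(L;M,N)\to X
\]
which induces isomorphisms on $\pi_i$ for $i\leq r$. Moreover, they can be chosen so that $L/M\cong L/N$ is torsion-free and $H_i(M)=H_i(N)=0$ for $1\leq i\leq r$.
\end{theorem}
\begin{proof}
Let $B\Gamma\to X$ be given by Theorem~\ref{Thm:KT}, with fibre $F$, and put $Y=B\Gamma\times_XB\Gamma$. This space is connected, since it fibres over $B\Gamma$ with fibre $F$. The fibre sequence $\Omega X\to Y\to B\Gamma\times B\Gamma$ shows that $Y$ is truncated and of polycyclic type. So Theorem~\ref{Thm:KT} also gives an $r$-acyclic map $BL\to Y$, with $L$ torsion-free and virtually polycyclic.

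The two projections $Y\to B\Gamma$ are $r$-acyclic, hence so are the two composites $BL\to B\Gamma$. They are induced by surjections $L\to\Gamma$, whose kernels we call $M$ and $N$. Their fibres are $BM$ and $BN$, which gives the claim on the homology of these groups.

The two composites $BL\to B\Gamma\to X$ are homotopic through the homotopy defining $Y$. We thus obtain a map $X(L;M,N)\to X$. Taking fibres over $X$ commutes with homotopy pushouts~\cite{Pup74}. So the fibre $E$ of this map is the pushout of
\[
F\longleftarrow F'\longrightarrow F,
\]
where $F'$ is the fibre of $BL\to X$. Both $F$ and $F'$ have vanishing reduced homology in degrees $\leq r$. By the Mayer--Vietoris sequence, so does $E$.

The map $F'\to F\times F$ is a pullback of $BL\to Y$, so $\pi_1F'\to\pi_1F\times\pi_1F$ is surjective. In particular, its image contains $(x,1)$ and $(1,x)$ for every $x\in\pi_1F$. By the Seifert--van Kampen theorem, $E$ is simply connected. The Hurewicz theorem now shows that $E$ is $r$-connected.
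\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Tensor}]
That (1) implies (2) follows from Theorem~\ref{Thm:BL} and the case $r=3$ of Theorem~\ref{Thm:Pushout}.

Conversely, let $L$ be virtually polycyclic. Then so is the fundamental group $L/MN$ of $X(L;M,N)$. The universal cover of this space is $X(MN;M,N)$, whose homology groups are finitely generated by the Mayer--Vietoris sequence. By Serre's theorem, so are its homotopy groups.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{Thm:Pushout} may also be run with the original theorem of Kan and Thurston~\cite{KT76} in place of Theorem~\ref{Thm:KT}. It then shows that \emph{every} crossed square of groups has the homotopy type of a square~\eqref{Eq:Tensor}, with no control over $L$. For such a square the comparison map $h$ is an isomorphism. So, for groups, the crossed squares treated in the final section of~\cite{dMVdL20} already represent all homotopy $3$-types.
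\end{remark}

\section{Examples and limits}\label{Sec:Examples}
Every torsion-free virtually polycyclic group is the fundamental group of a closed smooth infra-solvmanifold, which is aspherical~\cite[Corollary~1.6]{Bau04}.

\begin{corollary}\label{Cor:Manifold}
Let $X$ be a simply connected finite complex, or any other space of polycyclic type, and let $r\geq1$. There are a closed infra-solvmanifold $\mathcal{M}$ and maps
\[
\mathcal{M}\longrightarrow P_rX\longleftarrow X
\]
which induce isomorphisms on homology and cohomology in degrees $\leq r$, for every $\pi_1X$-module of coefficients. In particular, these isomorphisms preserve cup products and Steenrod operations in that range.
\end{corollary}
\begin{proof}
The fibre of $X\to P_rX$ is $r$-connected, so this map is $r$-acyclic. For the other map, apply Theorem~\ref{Thm:KT} to $P_rX$.
\end{proof}

\begin{example}
Let $A_2,\dots,A_r$ be finitely generated abelian groups. Taking for $X$ a wedge of Moore spaces, we find a closed infra-solvmanifold $\mathcal{M}$ with
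\[
H_1(\mathcal{M};\Z)=0,\qquad\qquad H_i(\mathcal{M};\Z)\cong A_i\quad\text{for $2\leq i\leq r$.}
\]
Thus there are non-trivial torsion-free virtually polycyclic groups whose integral homology vanishes in any prescribed finite range of positive degrees.
\end{example}

\begin{example}
Take $X=P_rS^2$ in Theorem~\ref{Thm:Pushout}. We obtain two normal subgroups of a torsion-free virtually polycyclic group such that $\pi_iX(L;M,N)\cong\pi_iS^2$ for all $i\leq r$. Taking $X=K(A_3,3)$ for a finitely generated abelian group $A_3$, and $r=3$, gives instead $L=MN$ and $M\cap N=[M,N]$, with $\ker(M\otimes N\to L)\cong A_3$.
\end{example}

\begin{remark}\label{Rem:Sharp}
Theorem~\ref{Thm:KT} is sharp in three respects.
\begin{enumerate}
\item The finiteness hypotheses are necessary in degrees $\leq r$. Suppose that $B\Gamma\to X$ is $r$-acyclic, with $\Gamma$ virtually polycyclic. Then $\pi_1X$ is a quotient of $\Gamma$, say by $K$. The universal cover of $X$ has the homology of $K$ in degrees $\leq r$, so $\pi_2X,\dots,\pi_rX$ are finitely generated.
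\item The word ``virtually'' cannot be omitted. The kernel $K$ is a quotient of the fundamental group of the fibre, so it is perfect. If $\Gamma$ is soluble, then $K=1$, and hence $\pi_iX=0$ for $2\leq i\leq r$.
\item The bound $r$ cannot be removed. The space $B\Gamma$ is finite-dimensional up to homotopy, whereas $K(\Z,2)$ has non-zero homology in every even degree.
\end{enumerate}
\end{remark}

\subsection{Can the group be virtually nilpotent?}
We do not know whether $\Gamma$ can be taken virtually nilpotent when $X$ is simply connected. Our method cannot give this. If $V\rtimes A$ is virtually nilpotent, then $A$ acts through a finite group on any simple quotient of $V\otimes\Q$. It therefore preserves an inner product on that quotient, so $(V\otimes V)_A\neq0$. Thus the exponential growth of the groups constructed here is forced by Proposition~\ref{Prop:Lattice}.

We have also only treated the category of groups. The statement that every crossed square has the homotopy type of a tensor product makes sense in the semi-abelian setting of~\cite{dMVdL20}, and we leave open in which of those categories it is true.

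\end{document}
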